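\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\Cube}{\mathrm{Cube}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Fixed Boxes and Color Changes]
{Path Homology, Fixed Boxes, and Color Changes in Graphs}
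\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Yang recently proved Norine's conjecture: if opposite edges of a
red--blue colored hypercube have different colors, then two opposite vertices
are joined by a monochromatic path. We extend this theorem from the hypercube to
all graphs with trivial path homology or trivial cubical homology, and from one
involution to elementary abelian groups. If such a group permutes the two
colors, then it has an orbit in which every two vertices are joined by a path
with at most one color change. The proof rests on a fixed point theorem for
equivariant maps into Hamming graphs. For a single involution exchanging the
colors, we determine exactly how many homology groups must vanish. Along the
way we compute the path homology of every induced subgraph of a Hamming graph.
For colorings without symmetry we prove a relaxed form of the Feder--Subi
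conjecture, but not the conjecture itself.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite graph whose edges are colored red and blue, and let
$\varphi$ be an automorphism of $G$. We look for a vertex $x$ that is joined to
$\varphi x$ by a path with few color changes. This problem was posed by
Solt\'esz \cite{So}. Its original instance is the hypercube $Q_n$ with the
antipodal map $x\mapsto\bar x$. There Norine \cite{No} conjectured that a
monochromatic path exists whenever the antipodal map exchanges the colors, and
Feder and Subi \cite{FS} conjectured that one change suffices for every
coloring. Solt\'esz \cite[Question 1]{So} asked whether one change suffices for
every automorphism of $Q_n$. For general graphs he obtained a bound in terms of
the longest cycle in the intersection graph of the monochromatic components.
For arbitrary colorings of $Q_n$, Hollom \cite{Ho} found antipodal geodesics
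with $O(\sqrt n)$ changes. D\v{z}avoronok \cite{Dz} proved cases of Norine's
conjecture using triangulated $2$-complexes, and Wu and Yang \cite{WY} proved it
in full by a Borsuk--Ulam argument on chain complexes. A short version of their
proof is given by Djaljapayan \cite{Dj}.

The theorem of Wu and Yang concerns one family of graphs and one involution. We
show that the only property of the graph which is needed is the vanishing of its
homology, and that commuting symmetries can be treated all at once, with a
single vertex $x$. Call a graph \emph{$p$-acyclic} if it has the path homology
of a point, or the discrete cubical homology of a point, with coefficients in
$\FF_p$. Hypercubes, Hamming graphs, median graphs and connected chordal graphs
are $p$-acyclic for every prime $p$.

\begin{Theorem}\label{main}
Let $G$ be a $p$-acyclic graph whose edges are colored red and blue. Let
$\Gamma\cong(\ZZ/p)^k$ act on $G$ so that each element either preserves or
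exchanges the two colors. Then there is a vertex $x$ such that, for all
$\gamma,\delta\in\Gamma$, some path from $\gamma x$ to $\delta x$ consists of a
red path followed by a blue path (either may be empty).

If a given element $\varphi\in\Gamma$ exchanges the colors, then $x$ can be
chosen so that, in addition, $x$ and $\varphi x$ are joined by a red path.
\end{Theorem}

The theorem of Wu and Yang is the last assertion for $G=Q_n$ and the group
generated by the antipodal map. The symmetry of the coloring is a real
restriction: Theorem~\ref{main} settles neither the Feder--Subi conjecture nor
the question of Solt\'esz. What our method gives for an arbitrary coloring of
$Q_n$ is stated in Corollary~\ref{relaxed}.

In Section~\ref{sec-background} we recall the homology theories involved and
define the box complex of a subgraph of a Hamming graph. Section~\ref{sec-map}
constructs a map from the path chains of such a subgraph to the singular chains
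of its box complex, and shows that it is an isomorphism on homology. This map
is used in Section~\ref{sec-fixed} to prove the fixed box theorem, from which
Theorem~\ref{main} and a version for any number of colors are deduced in
Section~\ref{sec-colors}. Section~\ref{sec-example} gives an example showing
that our homological hypothesis for a single involution is best possible.
Section~\ref{sec-questions} discusses the limits of the method.

\section{Background: Homology of Graphs and Box Complexes}
\label{sec-background}

All graphs are finite, simple and undirected. A \emph{graph map} sends adjacent
vertices to adjacent or equal vertices. Chains have coefficients in a
commutative ring with unit, which from Section~\ref{sec-fixed} on is $\FF_p$.

\subsection*{Path Homology}
We follow Grigor'yan, Lin, Muranov and Yau \cite{GLMY1,GLMY2}. Given a graph
$G$, take the free module on all tuples $(v_0,\dots,v_n)$ of vertices, and set
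equal to zero the \emph{degenerate} tuples, in which two consecutive entries
agree. The usual operator
\[
 \partial(v_0,\dots,v_n)=\sum_{s=0}^n(-1)^s(v_0,\dots,\widehat{v_s},\dots,v_n)
\]
is well defined on this quotient. A tuple is a \emph{walk} of length $n$ if all
pairs of consecutive entries are adjacent.

\begin{Definition}
The module $\CC_n^\Path(G)$ consists of those linear combinations $c$ of walks
of length $n$ for which $\partial c$ is again a linear combination of walks. The
homology of the complex $\CC^\Path(G)$ is denoted by $\HH^\Path_\bullet(G)$.
\end{Definition}

Sending each vertex to $1$ defines an augmentation of $\CC^\Path(G)$. A graph
map $f$, applied entry by entry, induces a chain map $f_*$ which preserves the
augmentation.

Suppose that $\rho$ is a graph map retracting $G$ onto an induced subgraph $G'$,
and that $\rho(x)$ is always equal or adjacent to $x$. Then $G$ and $G'$ have
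isomorphic path homology; see \cite[Theorem 3.3]{GLMY2} and
\cite[Sections 3 and 4]{BGJW}. Barcelo, Greene, Jarrah and Welker deduce from
this that hypercubes and connected chordal graphs have the homology of a point
\cite[Section 4]{BGJW}. By functoriality the same is true of all their retracts.
These include the median graphs, by a theorem of Bandelt \cite{Ba}.

\subsection*{Discrete Cubical Homology}
The complex $\CC^\Cube(G)$ of \cite{BCW} is generated in dimension $n$ by the
graph maps $\sigma:Q_n\to G$, modulo those which do not depend on some
coordinate, and carries the usual cubical boundary. We need one fact about it,
which is proved in \cite[Section 5]{BGJW}. For $\tau\in S_n$ let $w_\tau$ be the
walk from $(0,\dots,0)$ to $(1,\dots,1)$ that changes the coordinates in the
order $\tau(1),\dots,\tau(n)$. Then
\begin{equation}\label{psi}
 \psi(\sigma)=\sum_{\tau\in S_n}\sgn(\tau)\,\sigma\circ w_\tau
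\end{equation}
defines a chain map $\psi:\CC^\Cube(G)\to\CC^\Path(G)$. The formula shows that
$\psi$ preserves the augmentation and commutes with automorphisms of $G$.

\subsection*{Hamming Graphs and Box Complexes}
Let $V_1,\dots,V_d$ be disjoint nonempty finite sets with union $V$. The
\emph{Hamming graph} $K$ has vertex set $V_1\times\dots\times V_d$, and two
vertices are adjacent when they differ in exactly one coordinate. Setting one
coordinate equal to a constant is a retraction of the kind described above.
Hence $K$ has the path homology of a point.

We identify a vertex $(x_1,\dots,x_d)$ with the point
$e_{x_1}+\dots+e_{x_d}\in\RR^V$. By an \emph{action} of a group on $K$ we mean
an action on the set $V$ which permutes the blocks $V_1,\dots,V_d$. The
resulting linear action on $\RR^V$ permutes the vertices of $K$ and preserves
adjacency.

\begin{Definition}
A \emph{box} is a set $B=A_1\times\dots\times A_d$ with
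$\emptyset\ne A_i\subseteq V_i$. We write $|B|$ for its convex hull in $\RR^V$.
If $Y$ is an induced subgraph of $K$, its \emph{box complex} $X(Y)$ is the union
of the polytopes $|B|$ over all boxes $B$ contained in the vertex set of $Y$.
\end{Definition}

The polytope $|B|$ is a product of simplices, of dimension $\sum_i(\#A_i-1)$.
These polytopes are the nonempty faces of the convex hull $|K|$ of all vertices.
Thus $X(Y)$ is a finite polytopal complex.

\section{A Map from Path Chains to Singular Chains}\label{sec-map}

Throughout this section $Y$ is an induced subgraph of a Hamming graph $K$. A
walk in $Y$ need not lie in any box of $Y$. We will see, however, that this does
hold for every walk occurring in a path chain.

Let $w=(v_0,\dots,v_n)$ be a walk in $K$. Its \emph{type} is the word
$i_1\cdots i_n$, where $i_s$ is the coordinate in which $v_{s-1}$ and $v_s$
differ. Let $\inv(w)$ be the number of pairs $s<t$ with $i_s>i_t$. The $i$th
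\emph{trace} of $w$ is the sequence of $i$th coordinates of $v_0,\dots,v_n$ with
consecutive repetitions removed. It is a walk in the complete graph on $V_i$.

Conversely, let $\bq=(q_1,\dots,q_d)$, where $q_i$ is a walk of length $n_i$ in
the complete graph on $V_i$. Let $W(\bq)$ be the set of walks in $K$ with these
traces. Taking types identifies $W(\bq)$ with the set of words containing each
letter $i$ exactly $n_i$ times. Put
\[
 \langle\bq\rangle=\sum_{w\in W(\bq)}(-1)^{\inv(w)}\,w,
\]
and let $B(\bq)$ be the box whose $i$th factor is the set of entries of $q_i$.

When $Y=K$, the next lemma is a case of the K\"unneth theorem for path chains of
Cartesian products \cite{GLMY1,GMY}. We need the additional information about
supports, so we give a direct proof.

\begin{Lemma}\label{basis}
The elements $\langle\bq\rangle$ with $n_1+\dots+n_d=n$ and $B(\bq)\subseteq Y$
form a basis of $\CC_n^\Path(Y)$.
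\end{Lemma}

\begin{proof}
We first determine which combinations $c=\sum_w c_w w$ of walks in $K$ belong to
$\CC_n^\Path(K)$. Let $w=(v_0,\dots,v_n)$ have type $i_1\cdots i_n$. Deleting
$v_0$ or $v_n$ leaves a walk. If $0<s<n$ and $i_s=i_{s+1}$, then deleting $v_s$
leaves a walk or a degenerate tuple.

Suppose that $i_s\ne i_{s+1}$. Then $v_{s-1}$ and $v_{s+1}$ differ in two
coordinates, and deleting $v_s$ leaves a non-degenerate tuple $u$ with exactly
one non-adjacent pair of consecutive entries. A walk can have $u$ as a face only
if it is obtained by inserting a vertex between these two entries. Since
$v_{s-1}$ and $v_{s+1}$ have exactly two common neighbors in $K$, there are
exactly two such walks, $w$ and $w'$. They have the same traces, and their types
differ by exchanging the letters in positions $s$ and $s+1$. The coefficient of
$u$ in $\partial c$ is $(-1)^s(c_w+c_{w'})$.

Hence $c\in\CC_n^\Path(K)$ if and only if $c_{w'}=-c_w$ for all such pairs.
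Exchanging two distinct neighboring letters changes $\inv$ by one, and any two
words with the same letters are connected by such exchanges. So the condition
says that $(-1)^{\inv(w)}c_w$ is constant on each $W(\bq)$. The sets $W(\bq)$
are disjoint, and therefore the elements $\langle\bq\rangle$ form a basis of
$\CC_n^\Path(K)$.

Since $Y$ is induced, $\CC_n^\Path(Y)$ consists of the elements of
$\CC_n^\Path(K)$ that involve only walks in $Y$. It is thus spanned by those
$\langle\bq\rangle$ for which all walks of $W(\bq)$ lie in $Y$. It remains to see
that these walks together visit exactly the vertices of $B(\bq)$. They clearly
stay in $B(\bq)$. In the other direction, if $0\le t_i\le n_i$ for all $i$, then
the vertex $(q_1(t_1),\dots,q_d(t_d))$ lies on any walk of $W(\bq)$ whose type
begins with $1^{t_1}2^{t_2}\cdots d^{t_d}$.
\end{proof}

For a space $X$, let $\CC^\Sing(X)$ be the complex of singular chains modulo
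degenerate simplices. It computes singular homology. For a tuple of vertices of
$K$, let $\alpha(v_0,\dots,v_n)$ be the affine singular simplex in $|K|$ with
these vertices, in this order.

\begin{Lemma}\label{alpha}
The assignment $\alpha$ defines a chain map
\[
 \alpha:\CC^\Path(Y)\longrightarrow\CC^\Sing(X(Y))
\]
which preserves the augmentation. If a group acts on $K$ and leaves $Y$
invariant, then $\alpha$ is equivariant.
\end{Lemma}

\begin{proof}
The assignment commutes with taking faces and sends degenerate tuples to
degenerate simplices. So it gives a chain map to $\CC^\Sing(|K|)$, and this map
preserves the augmentation. By Lemma~\ref{basis}, each walk occurring in an
element of $\CC^\Path(Y)$ lies in some box $B\subseteq Y$. Its affine simplex
then lies in the convex set $|B|\subseteq X(Y)$. Equivariance holds because the
group acts linearly on $\RR^V$.
\end{proof}

\begin{Theorem}\label{iso}
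For every induced subgraph $Y$ of a Hamming graph and every $n\ge0$, the map
$\alpha$ induces an isomorphism $\HH_n^\Path(Y)\cong\HH_n^\Sing(X(Y))$.
\end{Theorem}

\begin{proof}
Let $\Fam$ be a family of boxes that is closed under passing to smaller boxes.
Let $|\Fam|$ be the union of the $|B|$ with $B\in\Fam$, and let
$\CC(\Fam)=\sum_{B\in\Fam}\CC^\Path(B)$. By Lemma~\ref{basis}, this complex has
as a basis the elements $\langle\bq\rangle$ with $B(\bq)\in\Fam$. We show by
induction on the size of $\Fam$ that $\alpha:\CC(\Fam)\to\CC^\Sing(|\Fam|)$ is an
isomorphism on homology. The theorem is the case where $\Fam$ consists of all
boxes in $Y$.

There is nothing to prove if $\Fam$ is empty. If $\Fam$ has a single maximal
member $B$, then $B$ is a Hamming graph and $|B|$ is convex. Both complexes have
the homology of a point, and $\alpha$ preserves the augmentation, so the claim
holds. Otherwise $\Fam=\Fam_1\cup\Fam_2$ for two smaller families of the same
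kind. The description of the bases gives
\[
 \CC(\Fam_1)+\CC(\Fam_2)=\CC(\Fam),\qquad
 \CC(\Fam_1)\cap\CC(\Fam_2)=\CC(\Fam_1\cap\Fam_2).
\]
Likewise $|\Fam_1|$ and $|\Fam_2|$ are subcomplexes with union $|\Fam|$ and
intersection $|\Fam_1\cap\Fam_2|$. Thus $\alpha$ induces a map of
Mayer--Vietoris sequences, and the five lemma completes the induction.
\end{proof}

\begin{Example}\label{hom}
Let $F$ and $H$ be graphs. The \emph{recoloring graph} has as vertices the maps
$V(F)\to V(H)$ that send edges to edges, two being adjacent if they differ at
one vertex. It is an induced subgraph of a Hamming graph, and its box complex is
the complex $\Hom(F,H)$ of \cite{BK}. So the path homology of the recoloring
graph is the homology of $\Hom(F,H)$.
\end{Example}

\section{The Fixed Box Theorem}\label{sec-fixed}

From now on coefficients lie in $\FF_p$. Let $\Gamma$ be a finite group and let
$E$ be a free resolution of $\FF_p$ over $\FF_p[\Gamma]$. For a nonnegatively
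graded complex $C$ of $\FF_p[\Gamma]$-modules, write $H_\Gamma^\bullet(C)$ for
the cohomology of $\Hom(E\otimes_\Gamma C,\FF_p)$. For $C=\FF_p$ this is the
group cohomology $H^\bullet(\Gamma)$. For $C=\CC^\Sing(X)$ it is the Borel
cohomology $H^\bullet_\Gamma(X)$ of the $\Gamma$-space $X$. An invariant
augmentation of $C$ induces a map $H^\bullet(\Gamma)\to H^\bullet_\Gamma(C)$.

We use two classical facts about a finite polytopal complex $X$ on which
$\Gamma$ acts by affine maps permuting the cells.
\begin{enumerate}
\item[(F1)] If $\Gamma\cong(\ZZ/p)^k$ and $X$ has no fixed point, then
$H^\bullet(\Gamma)\to H^\bullet_\Gamma(X)$ is not injective. This is a
consequence of Borel's localization theorem \cite[Chapter IV, \S1]{Hs}.
\item[(F2)] If $\Gamma$ acts freely, then $H^n_\Gamma(X)\cong H^n(X/\Gamma)$,
which is zero for $n>\dim X$.
\end{enumerate}

\begin{Lemma}\label{inject}
Let $\Gamma$ act on a connected graph $G$ and on a Hamming graph $K$. Let
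$f:G\to K$ be an equivariant graph map, and let $Y$ be the subgraph induced on
its image. Suppose that the path homology of $G$ vanishes in dimensions
$1,\dots,t$, or that its cubical homology does. Then
$H^n(\Gamma)\to H^n_\Gamma(X(Y))$ is injective for all $n\le t+1$.
\end{Lemma}

\begin{proof}
Let $C$ be $\CC^\Path(G)$ or $\CC^\Cube(G)$, according to the hypothesis. By
Lemma~\ref{alpha} and \eqref{psi}, the composite $\alpha f_*$, respectively
$\alpha f_*\psi$, is an equivariant chain map $C\to\CC^\Sing(X(Y))$ preserving
the augmentation. Hence the map $H^n(\Gamma)\to H^n_\Gamma(C)$ factors through
$H^n_\Gamma(X(Y))$, and it is enough to prove that this map is injective.

Let $N$ be the kernel of the augmentation $C\to\FF_p$. Its homology vanishes in
dimensions $0,\dots,t$. Filter $E\otimes_\Gamma N$ by the degree in $E$. Each
successive quotient is a direct sum of copies of $N$, shifted by a nonnegative
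amount. It follows that $H^j_\Gamma(N)=0$ for $j\le t$. Now use the exact
sequence
\[
 H^{n-1}_\Gamma(N)\longrightarrow H^n(\Gamma)\longrightarrow H^n_\Gamma(C).
 \qedhere
\]
\end{proof}

\begin{Theorem}[Fixed box theorem]\label{fixedbox}
Let $\Gamma\cong(\ZZ/p)^k$ act on a $p$-acyclic graph $G$ and on a Hamming graph
$K$. Then the image of every equivariant graph map $f:G\to K$ contains a
$\Gamma$-invariant box.
\end{Theorem}

\begin{proof}
Let $Y$ be the subgraph induced on the image. By Lemma~\ref{inject}, the map
$H^\bullet(\Gamma)\to H^\bullet_\Gamma(X(Y))$ is injective in all degrees. By
(F1), some point of $X(Y)$ is fixed. It lies in the relative interior of a
unique face $|B|$ of $|K|$. Then $B\subseteq Y$, and $B$ is invariant by
uniqueness.
\end{proof}

Invariant cubes and boxes for maps of a graph to itself were found by Bandelt
and van de Vel \cite{BV}, Feder \cite{Fe} and Tardif \cite{Ta}. The point of
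Theorem~\ref{fixedbox} is that the \emph{whole} box lies in the image of $f$.
This image need not be a retract of $K$, and it may have nonzero homology.

\section{Paths with Few Color Changes}\label{sec-colors}

Suppose that the edges of $G$ are colored with $1,\dots,r$, where some colors
may be unused. We say that a group $\Gamma$ acting on $G$ \emph{permutes the
colors} if it also acts on $\{1,\dots,r\}$ and the coloring is equivariant. For
each $i$, let $V_i$ be the set of connected components, isolated vertices
included, of the graph obtained by deleting the edges of color $i$. We regard the
sets $V_i$ as disjoint and form the Hamming graph $K$ on their product. Define
\[
 f:G\longrightarrow K,\qquad f(x)=(f_1(x),\dots,f_r(x)),
\]
where $f_i(x)\in V_i$ is the component containing $x$. For $r=2$ the image of
$f$ is the edge set of the component graph of Solt\'esz \cite{So}, and for
antipodal colorings $f$ is essentially the labeling used by Wu and Yang
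\cite{WY}.

Along an edge of color $i$ only $f_i$ can change, so $f$ is a graph map. An
element $\gamma\in\Gamma$ carries the component $f_i(x)$ to the component
$f_{\gamma i}(\gamma x)$. This defines an action on $K$ for which $f$ is
equivariant.

\begin{Theorem}\label{manycolors}
Let $G$ be a $p$-acyclic graph whose edges are colored with $1,\dots,r$, and let
$\Gamma\cong(\ZZ/p)^k$ act on $G$, permuting the colors. Then there is a vertex
$x$ with the following property. For any $\gamma_1,\dots,\gamma_r\in\Gamma$
there is a vertex $y$ which, for every $i$, is joined to $\gamma_ix$ by a path
with no edge of color $i$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{fixedbox}, the image of $f$ contains an invariant box
$B=A_1\times\dots\times A_r$. Let $x$ be any vertex with $f(x)\in B$. Then
$f(\gamma_ix)=\gamma_if(x)\in B$, so $f_i(\gamma_ix)\in A_i$ for each $i$. Hence
\[
 \big(f_1(\gamma_1x),\dots,f_r(\gamma_rx)\big)\in B,
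\]
and this point equals $f(y)$ for some vertex $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $G$ has an edge, so that the action of $\Gamma$ on the two
colors is well defined. Let color $1$ be blue and color $2$ be red. Then $V_1$
is the set of red components and $V_2$ is the set of blue components. Take
$B=A_1\times A_2$ and $x$ as in the last proof. For $\gamma,\delta\in\Gamma$ we
obtain a red path from $\gamma x$ to some vertex $y$, and a blue path from $y$
to $\delta x$. Follow the red path until it first meets the blue one, and then
follow the blue one. This gives the required path.

Now suppose that $\varphi\in\Gamma$ exchanges the colors. Then $\varphi$ has
even order, so $p=2$ and $\varphi^2=1$. Choose a red component $R\in A_1$. Since
$B$ is invariant, $\varphi R\in A_2$. We may therefore choose $x$ with
$f(x)=(R,\varphi R)$. Then $x\in R$, and $\varphi x\in\varphi^2R=R$.
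\end{proof}

The translations of $Q_n=\FF_2^n$ form an elementary abelian group. So
Theorem~\ref{main} applies to the group of \emph{all} translations that preserve
or exchange the colors of a given coloring. It also gives a statement about
arbitrary colorings of the quotients of the hypercube.

\begin{Corollary}\label{cayley}
Let $s_1,\dots,s_n$ be distinct nonzero vectors spanning $\FF_2^m$, and color
the edges of the corresponding Cayley graph red and blue in any way. Then there
is a vertex $v$ with the following property. For every relation
$\sum_{i\in I}s_i=0$ there is a closed walk at $v$, consisting of a red walk
followed by a blue walk, which uses $s_i$ an odd number of times if and only if
$i\in I$.
\end{Corollary}

\begin{proof}
Let $\pi:\FF_2^n\to\FF_2^m$ be the linear map sending the $i$th basis vector to
$s_i$. Pull the coloring back to $Q_n$. It is preserved by the group of
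translations $\Gamma=\ker\pi$. Take $x$ as in Theorem~\ref{main} and put
$v=\pi(x)$. If $c\in\Gamma$ is the indicator vector of $I$, then the image of
the path from $x$ to $x+c$ is the desired walk.
\end{proof}

A coloring with no symmetry can be refined to one that has symmetry, at the cost
of more colors. Given any red--blue coloring of $Q_n$, call an edge
\emph{matched} if the opposite edge has the same color, and \emph{unmatched}
otherwise.

\begin{Corollary}\label{relaxed}
For every red--blue coloring of the edges of $Q_n$ there are vertices $x$ and
$y$ such that
\begin{enumerate}
\item[(i)] $x$ is joined to $y$ by a path with no matched blue edge, and by a
path with no unmatched blue edge;
\item[(ii)] $y$ is joined to $\bar x$ by a path with no matched red edge, and by
a path with no unmatched red edge.
\end{enumerate}
\end{Corollary}

\begin{proof}
Use the four kinds of edges as colors. The antipodal map fixes the two matched
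colors and exchanges the two unmatched ones. Apply Theorem~\ref{manycolors},
taking $\gamma_i$ to be the identity for the two blue kinds and the antipodal
map for the two red kinds.
\end{proof}

The Feder--Subi conjecture is the stronger assertion that, for some $x$ and $y$,
a single path serves in (i) and a single path serves in (ii).

For one involution exchanging the colors, only finitely many homology groups
need to vanish.

\begin{Theorem}\label{finite}
Let $G$ be a connected red--blue colored graph with $m$ red components, and let
$\varphi$ be an involution of $G$ exchanging the colors. If
$\HH_n^\Path(G;\FF_2)=0$ for $1\le n\le m-2$, then some vertex $x$ is joined to
$\varphi x$ by a red path.
\end{Theorem}

\begin{proof}
Suppose not. Then no red component $R$ meets the blue component $\varphi R$,
since a common vertex $x$ would have $x,\varphi x\in R$. Let $Y$ be the subgraph
induced on the image of $f$, and let $A_1\times A_2$ be a box in $Y$. Then
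$\varphi A_1$ and $A_2$ are disjoint subsets of the $m$-element set $V_2$. It
follows that the box is not invariant, and that $\#A_1+\#A_2\le m$. Thus
$\Gamma=\ZZ/2$ acts freely on $X(Y)$, and $0\le\dim X(Y)\le m-2$.

By (F2) we have $H_\Gamma^{m-1}(X(Y))=0$. On the other hand,
Lemma~\ref{inject} with $t=m-2$ embeds $H^{m-1}(\ZZ/2)\cong\FF_2$ in this group,
a contradiction.
\end{proof}

\section{Example: The Range of Dimensions Cannot Be Shortened}
\label{sec-example}

One might hope that simple connectivity, or the vanishing of some fixed number
of homology groups, is enough for Theorem~\ref{main}. The following example
rules this out, and shows that the bound $m-2$ in Theorem~\ref{finite} is exact.

\begin{Proposition}\label{sharp}
For every $m\ge3$ there is a connected red--blue colored graph $Y_m$ with $m$
red components, and an involution $\varphi$ exchanging the colors, such that
\begin{enumerate}
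\item[(i)] $\HH_n^\Path(Y_m;\FF_2)=0$ for all $n\ge1$ except $n=m-2$;
\item[(ii)] every path from a vertex $x$ to $\varphi x$ changes color at least
twice.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $Y_m$ have as vertices the ordered pairs $(i,j)$ of distinct elements of
$\{1,\dots,m\}$. Join two pairs by a red edge if their first entries agree, and
by a blue edge if their second entries agree. Put $\varphi(i,j)=(j,i)$. The red
components are the $m$ rows, and $\varphi$ exchanges the colors.

The graph $Y_m$ is an induced subgraph of a Hamming graph with two factors. Its
box complex is $\Hom(K_2,K_m)$, as in Example~\ref{hom}. This complex is
homeomorphic to the sphere $S^{m-2}$ \cite[Section 4]{BK}. Connectedness and (i)
now follow from Theorem~\ref{iso}.

A red path from $(i,j)$ followed by a blue path to $(j,i)$ would have to change
color at $(i,i)$. A blue path followed by a red one would have to change color
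at $(j,j)$. Neither pair is a vertex, and this proves (ii).
\end{proof}

\section{Comments and Open Questions}\label{sec-questions}

The single color change in Theorem~\ref{main} cannot be avoided. For example,
color $Q_2$ by the directions of its edges, and let $\Gamma$ be generated by the
antipodal map. Nor can the conclusion about whole orbits be extended to
colorings without symmetry. If the layers of $Q_n$ are colored alternately and
$\Gamma$ is the group of all translations, then the only orbit contains
$(0,\dots,0)$ and $(1,\dots,1)$, and every path between these vertices changes
color at least $n-1$ times.

We do not know whether the restriction to elementary abelian groups is needed
for hypercubes. Lemma~\ref{inject} holds for every finite group, but (F1) does
not. Let $\ZZ/4$ act on $S^1$ with a generator acting antipodally. There is no
fixed point. However, the mod $2$ Euler class is the square of the generator of
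$H^1(\ZZ/4;\FF_2)$, and this square is zero. By the Gysin sequence,
$H^\bullet(\ZZ/4)\to H^\bullet_{\ZZ/4}(S^1)$ is injective. So a new idea is
needed even for the following special case of the question of Solt\'esz.

\begin{Question}
Let $\varphi$ be an automorphism of $Q_n$ of order $4$ which exchanges the
colors of a red--blue edge coloring. Is some vertex $x$ joined to $\varphi x$ by
a monochromatic path?
\end{Question}

Finally, our arguments see only the monochromatic components, so they say
nothing about the lengths of the paths. Leader and Long \cite{LL} conjecture
that in Norine's setting the path can be chosen to be a geodesic. The same can
be asked for groups.

\begin{Question}
When $G=Q_n$, can the vertex $x$ in Theorem~\ref{main} be chosen so that all the
paths are geodesics?
\end{Question}

\end{document}
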